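\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sel}{\mathcal S}
\DeclareMathOperator{\Vol}{Vol}

\title[The optimal delocalisation exponent]{The optimal exponent for delocalisation of eigenfunctions on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that any two points of a compact hyperbolic surface are joined by only $e^{o(R)}$ geodesic arcs of length at most $R$. We prove that a set carrying a proportion $\eps$ of the mass of an eigenfunction with eigenvalue $\lambda>\frac14$ has volume at least $e^{(\min\{\eps,1/2\}-o(1))R}$. For $\lambda<\frac14$ the exponent becomes $\frac12+\sqrt{1/4-\lambda}$, and at the edge $\lambda=\frac14$ it has order $\eps^{1/3}$. We construct compact surfaces showing that the first exponent is optimal for every $\eps\le\frac12$, the second for every $\eps<1$, and the third up to a constant factor.
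\end{abstract}

\section{Introduction}

\subsection{Background}
How small can a set be if it carries a fixed share of the mass of a Laplace eigenfunction? For regular graphs with few short cycles, Brooks and Lindenstrauss \cite{BL} showed that its size must be exponential in the scale up to which cycles are controlled. Ganguly and Srivastava \cite{GS} made the exponent linear in the mass. They also gave examples, later refined in \cite{AGS}, showing that this is correct up to a constant factor.

For hyperbolic surfaces of large genus, delocalisation has been studied through quantum ergodicity \cite{LS} and through $L^p$ norms \cite{GLST}. The question above was taken up by Thomas \cite{Th}. For a compact connected hyperbolic surface $X=\Gamma\backslash\H$, put
\[
N_X(r)=\sup_{z,z'\in\H}\#\{\gamma\in\Gamma: d(z,\gamma z')\le r\}.
\]
This is the largest number of geodesic arcs of length at most $r$ between two points of $X$. It equals $1$ below the injectivity radius. Thomas assumes that $N_X(r)\le C(X)C_0(\delta)e^{\delta r}$ for all $r\le R$ and $\delta>0$. If $\psi$ is an $L^2$-normalised eigenfunction with eigenvalue $\lambda$, if $\|\psi\1_E\|_2^2=\eps$, and if $R$ is large, then \cite[Theorem 1.3]{Th} gives $\Vol(E)\ge c\eps\, C(X)^{-1}e^{\kappa R}$, where
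\begin{equation}\label{eq:old}
\kappa=\frac{\eps}{256\cosh(\pi s/2)}\quad\text{for }\lambda=\tfrac14+s^2,\qquad
\kappa=\frac14+\frac\sigma2\quad\text{for }0<\lambda<\tfrac14-\sigma^2 .
\end{equation}
We know of no better deterministic bound. Our aim is to find the true exponent.

\subsection{Deterministic delocalisation}
We make no assumption on $X$, and let $N_X(R)$ appear in the conclusion instead.

\begin{theorem}\label{thm:main}
Let $\psi$ be an $L^2$-normalised eigenfunction with eigenvalue $\lambda$ on a compact hyperbolic surface $X$. Let $E\subseteq X$ be measurable with $\|\psi\1_E\|_2^2\ge\eps>0$.
\begin{enumerate}
\item Let $I\subset(\frac14,\infty)$ be compact and $\eta>0$. If $\lambda\in I$ and $R\ge R_0(I,\eps,\eta)$, then
\[
\Vol(E)\ge N_X(R)^{-1}e^{(\min\{\eps,\frac12\}-\eta)R}.
\]
\item Let $A\ge1$. If $|\lambda-\frac14|\le AR^{-2}$ and $R\ge R_0(A,\eps)$, then, with $c(A)>0$,
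\[
\Vol(E)\ge N_X(R)^{-1}e^{c(A)\eps^{1/3}R}.
\]
\item There are universal $c,C>0$ such that if $\lambda=\frac14-\sigma^2$ with $\sigma>0$, and $\eps e^{\sigma R}\ge CR\ge C$, then
\[
\Vol(E)\ge c\eps\,N_X(R)^{-1}e^{(\frac12+\sigma)R}.
\]
\end{enumerate}
\end{theorem}

These bounds are attained by exact eigenfunctions on compact surfaces.

\begin{theorem}\label{thm:sharp}
Fix $0<\eps<1$ and $\eta>0$. In each case below there are arbitrarily large $R$, compact hyperbolic surfaces $X$ with $N_X(R)\le R^{O(1)}$, normalised eigenfunctions $\psi$ with eigenvalue $\lambda$, and sets $E$ with $\|\psi\1_E\|_2^2\ge\eps$, such that:
\begin{enumerate}
\item for a given $\lambda_*>\frac14$, we have $|\lambda-\lambda_*|\le\eta$ and $\Vol(E)\le e^{(\eps+\eta)R}$;
\item for universal $A$ and $C$, we have $|\lambda-\frac14|\le AR^{-2}$ and $\Vol(E)\le e^{C\eps^{1/3}R}$;
\item for a given $\lambda_*=\frac14-\sigma^2$ with $0<\sigma<\frac12$, we have $|\lambda-\lambda_*|\le\eta$ and $\Vol(E)\le e^{(\frac12+\sigma+\eta)R}$.
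\end{enumerate}
\end{theorem}

The surfaces in Theorem \ref{thm:sharp} satisfy the hypothesis of \cite{Th} with $C(X)=R^{O(1)}$. Under that hypothesis, with $C(X)=e^{o(R)}$, the optimal exponent is therefore exactly $\eps$ on compact intervals above $\frac14$ when $\eps\le\frac12$. Below $\frac14$ it is exactly $\frac12+\sigma$ for every $\eps<1$. Two points remain open. For $\lambda>\frac14$ and $\eps>\frac12$ we only place the optimal exponent in $[\frac12,\eps]$, and at the edge we do not determine the constant.

We also record a cruder bound which is uniform over the whole tempered spectrum.

\begin{theorem}\label{thm:unif}
In the setting of Theorem \ref{thm:main}, if $\lambda\ge\frac14$ and $\eps R\ge6$, then $\Vol(E)\ge c\lambda^{-3/4}N_X(R)^{-1}e^{\eps R/6}$ with $c>0$ universal.
\end{theorem}

Theorems \ref{thm:main}(3) and \ref{thm:unif} follow the method of \cite{BL,GS,Th}, which tests $\psi\1_E$ against one function of the Laplacian. For Theorem \ref{thm:main}(1) we instead estimate products of many propagators and cutoffs, and then apply Bernstein's inequality. The examples in Theorem \ref{thm:sharp}(1) are modelled on the radial eigenvectors of glued trees in \cite{GS}. To randomise a closed surface we fold it after a long twist, an idea that goes back to Baumslag \cite{Ba} and was combined with random permutations by Louder and Magee \cite{LM}. Revealing a random gluing step by step is in the spirit of \cite{BS}, and the surgery for small eigenvalues is in the spirit of \cite{BBD}.

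\subsection{Random and arithmetic surfaces}
For $c<\frac14$, a Weil--Petersson random surface of genus $g$ has $N_X(c\log g)\le g^{o(1)}$ with probability tending to one. This follows from \cite[Lemma 3.1, Theorems 1.4 and 1.5]{Th}, which rest on \cite{MT} and on work of Mirzakhani. Theorem \ref{thm:main}(1) then gives $\Vol(E)\ge g^{\frac14\min\{\eps,1/2\}-o(1)}$ for $\lambda\in I$. For the congruence surfaces of \cite{BuS}, whose injectivity radius is at least $\frac23\log g-O(1)$, the factor $\frac14$ becomes $\frac23$.

We make no claim of optimality in these families. For random covers, Kim and Tao \cite{KT} proved polynomial sup norm bounds, which give an exponent independent of $\eps$. Theorem \ref{thm:sharp} shows that no such bound can follow from the size of $N_X(R)$ alone.

\section{Harmonic Analysis for Hyperbolic Surfaces}

Norms are $L^2$ norms or operator norms on $L^2$. An \emph{invariant kernel} is a bounded function $k$ on $\H\times\H$ that is invariant under the diagonal action of $\Gamma$ and vanishes when $d(z,z')$ is large. It acts on $L^2(X)$ by $T_kf(z)=\int_\H k(z,z')f(z')\,dz'$. By Cauchy--Schwarz,
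\begin{equation}\label{eq:CS}
\|\1_ST_k\1_S\|\le\Vol(S)\sup_{z,z'}\sum_{\gamma\in\Gamma}|k(z,\gamma z')| .
\end{equation}
For $r\ge R\ge2$, a ball $B(z,r)$ is covered by the balls of radius $R$ centred on a $1$-net of $B(z,r-R+1)$. Hence
\begin{equation}\label{eq:count}
e^{-r/2}N_X(r+1)\le CN_X(R)\,e^{-\frac12\min\{r,\,2R-r\}}\qquad(r\ge0).
\end{equation}
So control up to length $R$ gives decay up to time $2R$.

Let $(\psi_j)$ be an orthonormal eigenbasis, with $\lambda_j=\frac14+s_j^2$, and write $f_j=\langle f,\psi_j\rangle$. When $\lambda_j<\frac14$ we write $s_j=i\sigma_j$ with $0<\sigma_j\le\frac12$. The spherical function is
\[
\phi_\xi(r)=\frac1\pi\int_0^\pi Y^{-1/2+i\xi}\,d\theta=\frac1\pi\int_0^\pi Y^{-1/2}\cos(\xi\log Y)\,d\theta,\qquad Y=\cosh r+\sinh r\cos\theta .
\]
For a radial kernel $k=k(d(z,z'))$, the Selberg transform $\Sel k(\xi)=2\pi\int_0^\infty k\,\phi_\xi\sinh r\,dr$ satisfies $T_k\psi_j=\Sel k(s_j)\psi_j$ and $k*\phi_\xi=\Sel k(\xi)\phi_\xi$. If $g\in C_c^\infty(\R)$ is even, then $\hat g(\xi)=\int g(u)e^{i\xi u}du$ is the transform of
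\begin{equation}\label{eq:inv}
k(r)=-\frac1{\sqrt2\,\pi}\int_r^\infty\frac{g'(u)\,du}{\sqrt{\cosh u-\cosh r}} .
\end{equation}
See \cite{Be} for these facts. We have $\phi_0(r)\asymp(1+r)e^{-r/2}$. Since $e^{-r}\le Y\le e^r$, for real or imaginary $\xi$ and $0\le\sigma\le\frac12$ we also have
\begin{equation}\label{eq:sph}
|\phi_\xi(r)|\le e^{|\operatorname{Im}\xi|r}\phi_0(r),\qquad \phi_{i\sigma}(r)\ge e^{(\sigma-\frac12)r},\qquad \phi_\xi(r)\ge\tfrac12\phi_0(r)\ \text{ if }|\xi|r\le1 .
\end{equation}
Finally, $\phi_{i\sigma}/\phi_0$ is non-decreasing, because $\sinh r\,(\phi_0\phi_{i\sigma}'-\phi_0'\phi_{i\sigma})$ has derivative $\sigma^2\phi_0\phi_{i\sigma}\sinh r\ge0$.

The next lemma says that a small set barely sees the small eigenvalues. It is the reason we need no spectral gap.

\begin{lemma}\label{lem:small}
Let $0<\theta<\alpha<\frac12$ and $t_*=2(1-\alpha)R$, with $R$ large in terms of $\alpha$. Suppose that $N_X(R)\Vol(S)\le e^{(\alpha-\theta)R}$. Let $k$ be an invariant kernel and write $d=d(z,z')$.
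\begin{enumerate}
\item[(a)] If $|k|\le e^{-d/2}\1_{\{2\alpha R\le d\le t_*\}}$, then $\|\1_ST_k\1_S\|\le Ce^{-\theta R}$.
\item[(b)] If $f$ is supported in $S$, then $\sum_{\lambda_j<1/4}e^{\sigma_jt_*}|f_j|^2\le CR\|f\|^2$.
\item[(c)] If $|k|\le k_0(d)$ with $k_0$ supported in $[0,t_*-1]$, then $\|\1_ST_k\1_S\|\le C\Sel k_0(0)$. For $k_0\le e^{-d/2}$ this is $O(R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:CS} and \eqref{eq:count} by summing over unit shells.

Apply (a) to $k=\1_{[t_*-1,t_*]}/(2\pi\phi_0\sinh r)$, which is $O(e^{-r/2})$. Its transform is $\int_{t_*-1}^{t_*}\phi_\xi/\phi_0\,dr$. This is at least $-1$ for real $\xi$. For imaginary $\xi$ it is at least $\phi_\xi(r)/\phi_0(r)$ whenever $r\le t_*-1$. So for $f$ supported in $S$,
\[
\sum_j|\phi_{s_j}(r)|\,|f_j|^2\le C\phi_0(r)\|f\|^2\qquad(0\le r\le t_*-1).
\]
Taking $r=t_*-1$ and using \eqref{eq:sph} gives (b). For (c), use $|\langle T_kf,f'\rangle|\le\langle T_{k_0}|f|,|f'|\rangle$, expand in the eigenbasis, and apply Cauchy--Schwarz and the last display for each $r$.
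\end{proof}

\section{Delocalisation of Tempered Eigenfunctions}

\subsection{Outline of the proof}
Fix $I$, a real number $a$ and integers $p,q\ge1$ with $0<a<p/q<\frac12$. We shall prove that, for $\lambda=\frac14+s^2\in I$,
\begin{equation}\label{eq:goal}
N_X(R)\Vol(E)\le e^{aR}\quad\Longrightarrow\quad\|\psi\1_E\|^2\le p/q+o(1).
\end{equation}
This gives Theorem \ref{thm:main}(1) on choosing $\min\{\eps,\frac12\}-\eta\le a<p/q<\min\{\eps,\frac12\}$. In the proof, constants may depend on $I,a,p,q$, and $o(1)$ is uniform in $X,\psi,E$ as $R\to\infty$. There are three steps.
\begin{enumerate}
\item We replace $\1_E$ by a slowly varying cutoff, and approximate the half-wave group by kernels supported near a circle. [Lemma \ref{lem:kernel}]
\item We show that slowly varying cutoffs cannot turn a wave round. So a wave cannot visit $E$ at two times whose difference lies between $2pR/q$ and $2R-2pR/q$, whichever cutoffs act in between. [Proposition \ref{prop:key}]
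\item Of $q$ equally spaced times, at most $p$ can then be visiting times. Bernstein's inequality turns this into \eqref{eq:goal}.
\end{enumerate}

\subsection{Cutoffs and propagation operators}
Put $\theta=\frac14(p/q-a)$, $\alpha=a+3\theta$, $t_*=2(1-\alpha)R$, $\tau=2R/q$ and $w=\sqrt R$. Let
\[
E'=\{|\psi|^2\ge\mu\},\qquad\mu=(R\Vol(E))^{-1},
\]
so that $\|\psi\1_{E\setminus E'}\|^2\le1/R$. We may assume that $E'$ is non-empty. Let $S$ be its neighbourhood of radius $\rho=\frac32\theta R$.

Elliptic regularity gives $|\psi(z)|^2\le C\int_{B(z,1)}|\psi|^2$, with the ball taken in $\H$. Hence $\int_{B(z,\rho+1)}|\psi|^2\ge c\mu$ for each $z\in S$. The integral of the left side over all $z\in X$ is the area of a ball of radius $\rho+1$. Thus $\Vol(S)\le CRe^{\rho}\Vol(E)$, and Lemma \ref{lem:small} applies to $S$ for large $R$.

Define
\[
U_t=\exp\Big(it\big(\sqrt{(\Delta-1/4)_+}-s\big)\Big),\qquad Q=(\Delta+1)^{-1}-(\lambda+1)^{-1}.
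\]
Then $U_t$ is unitary and $U_t\psi=\psi$. Call a function $W$ on $X$ \emph{slow} if it is $O(1)$, has Lipschitz constant $O(1/R)$, and vanishes outside the $\theta R$-neighbourhood of $E'$. Call $v$ a \emph{quasimode} if $\|v\|=O(1)$ and $\|Qv\|=O(1/R)$.

The quadratic form of $[W,\Delta]$ is $\int\nabla W\cdot(\bar u'\nabla u-u\nabla\bar u')$, so $\|[Q,W]\|=O(1/R)$ for slow $W$. Quasimodes are therefore preserved by $U_t$ and by slow functions. They are also preserved by any function within $O(1/R)$ of a slow one in sup norm.

\begin{lemma}\label{lem:kernel}
For $\tau\le t\le t_*-\theta R$ there is a radial kernel $k_t(r)=e^{-(\frac12+is)r}B_t(r)$, where $B_t$ is supported in $|r-t|\le3w$ and $|B_t^{(m)}|\le C_mw^{-m}$ for all $m\ge0$, such that
\[
\|\1_ST_{k_t}\1_S\|\le C\qquad\text{and}\qquad\|\1_S(T_{k_t}-U_t)v\|=O(1/w)
\]
for every quasimode $v$ supported in $S$.
\end{lemma}

\begin{proof}
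Fix an even $\beta\in C_c^\infty(-1,1)$ with $\beta\ge0$ and $\int\beta=1$. Let $k$ be given by \eqref{eq:inv} with $g(u)=e^{-is|u|}w^{-1}\beta((|u|-t)/w)$. Its transform is
\[
h(\xi)=e^{it(\xi-s)}\hat\beta(w(\xi-s))+e^{-it(\xi+s)}\hat\beta(w(\xi+s)).
\]
For $\xi\ge0$ we have $|h(\xi)|\le2$ and $|h(\xi)-e^{it(\xi-s)}|\le Cw\min\{1,|\xi-s|\}+C/w$. The symbol of $Q$ has modulus at least $c\min\{1,|\xi-s|\}$. So the tempered part of $(T_k-U_t)v$ is $O(w/R+1/w)=O(1/w)$.

The untempered part of $v$ is $O(\|Qv\|)=O(1/R)$. As $s$ is bounded below, $|h(i\sigma)|\le C_mw^{-m}e^{\sigma t_*}$ for every $m$. By Lemma \ref{lem:small}(b), the untempered part of $T_k$ contributes $O(1/R)$ to $\1_ST_k\1_S$. Both estimates therefore hold for $k$.

Substituting $u=r+y$ in \eqref{eq:inv} gives $k(r)=e^{-(\frac12+is)r}B(r)$, where
\[
B(r)=-\frac1\pi\int_0^\infty\frac{e^{isr}g'(r+y)\,dy}{\sqrt{(e^y-1)(1-e^{-2r-y})}} .
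\]
Here $B=0$ for $r\ge t+w$, and $|B^{(m)}|\le C_mw^{-m}$ for $r\ge t-3w$. Also $|B|\le Ce^{-w/2}$ for $r\le t-2w$. Obtain $B_t$ by cutting $B$ off smoothly on $[t-3w,t-2w]$. By Lemma \ref{lem:small}(c), this changes $\1_ST_k\1_S$ by $O(R^2e^{-w/2})$.
\end{proof}

\subsection{Waves do not turn round}

\begin{prop}\label{prop:key}
Let $t_1,\dots,t_n\ge\tau$ with $p\tau\le t_1+\dots+t_n\le(q-p)\tau$. If $W_0,\dots,W_n$ are slow and $v$ is a quasimode, then
\[
\|W_0U_{t_1}W_1\cdots U_{t_n}W_nv\|=o(1).
\]
\end{prop}

\begin{proof}
\emph{Step 1: modifying the cutoffs.} Let $\mathcal A$ be the average over unit balls in $\H$. Let $b$ be a Busemann function, with sign chosen so that $e^{-b}$ is harmonic. Then $\mathcal A[F(b)]=\int F(b+u)\,d\nu(u)$ for a fixed absolutely continuous probability measure $\nu$ on $[-1,1]$. The mean value property gives $\int e^{-u}d\nu=1$. Hence $\vartheta=\int e^{-(1+2is)u}d\nu$ satisfies $|\vartheta|\le1-c$.

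Set $\mathcal L=(\mathcal A-\vartheta)/(1-\vartheta)$ and $m=4q+2$. The operator $\mathcal L$ fixes constants and has a symmetric kernel. Moreover
\[
\mathcal L\big[e^{-(1+2is)b}F(b)\big]=\frac{e^{-(1+2is)b}}{1-\vartheta}\int e^{-(1+2is)u}\big(F(b+u)-F(b)\big)\,d\nu(u).
\]
Iterating, at a point where $b=0$ we have
\begin{equation}\label{eq:diff}
\big|\mathcal L^m\big[e^{-(1+2is)b}F(b)\big]\big|\le C\sup|F^{(m)}| .
\end{equation}

The functions $\widetilde W_j=\mathcal L^mW_j$ are supported in $S$ and equal $W_j+O(1/R)$. Replace each $W_j$ by $\widetilde W_j$. Then replace each $U_{t_j}$ by $T_{k_{t_j}}$, working from left to right. By Lemma \ref{lem:kernel} the total error is $o(1)$. It remains to show that the operator with invariant kernel
\[
M(z_0,z_n)=\int_{\H^{n-1}}\prod_{j=1}^nk_{t_j}(d(z_{j-1},z_j))\prod_{j=0}^n\widetilde W_j(z_j)\,dz_1\cdots dz_{n-1}
\]
has norm $o(1)$.

\emph{Step 2: nearly straight paths.} Put $u_j=t_1+\dots+t_j$. Choose cutoffs $0\le\omega_j\le1$, smooth on the scale $w$, with $\omega_j(r)=0$ for $r\le u_j-10jw$ and $\omega_j(r)=1$ for $r\ge u_j-10jw+w$. Evaluate $\omega_j$ at $d(z_0,z_j)$. Then $\omega_1=1$ on the support of the integrand, so we may insert
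\[
1=\omega_1\cdots\omega_n+\sum_{j=1}^{n-1}\omega_1\cdots\omega_j(1-\omega_{j+1}).
\]
The first term gives a kernel supported where $|d(z_0,z_n)-u_n|\le10nw$. This range lies in $[2\alpha R,t_*]$. Since $|k_t|\le C\phi_0$ and $|k_t|*\phi_0\le CR^2\phi_0$, the kernel is at most $R^Ce^{-d(z_0,z_n)/2}$. By Lemma \ref{lem:small}(a) its norm is $O(R^Ce^{-\theta R})$.

\emph{Step 3: paths that turn round.} In the $j$-th term of the sum, the factors depending on $z=z_j$ are $\widetilde W_j(z)\Phi(z)$, where
\[
\Phi=k_{t_j}(r_-)\,k_{t_{j+1}}(r_+)\,\omega_j(r_0),\qquad r_\pm=d(z_{j\pm1},z),\quad r_0=d(z_0,z).
\]
We have $\int\widetilde W_j\Phi=\int W_j\,\mathcal L^m\Phi$. Let $z$ be within distance $m$ of the support of $\Phi$. The other factors force $d(z_0,z_{j-1})\le u_{j-1}+3(j-1)w$ and $d(z_0,z_{j+1})\le u_{j+1}-10(j+1)w+w$. For large $R$ it follows that
\[
r_0+r_+-d(z_0,z_{j+1})\ge6w-2m\ge5w,\qquad r_0+r_--d(z_0,z_{j-1})\ge2t_j-Cw\ge5w .
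\]
By the law of cosines, the directions from $z$ to $z_0$, $z_{j-1}$ and $z_{j+1}$ differ by $O(e^{-2w})$. All three points are at distance at least $\tau/2$ from $z$.

Let $b$ be the Busemann function of the ray from $z$ through $z_0$, with $b(z)=0$. On $B(z,m)$, each of the three distances equals its value at $z$ plus $b+O(e^{-w})$. On this ball, therefore,
\[
\Phi=e^{-(\frac12+is)(r_-+r_+)}\big(e^{-(1+2is)b}F(b)+O(e^{-w})\big),
\]
where $r_\pm,r_0$ now denote the values at $z$ and $F(u)=B_{t_j}(r_-+u)B_{t_{j+1}}(r_++u)\omega_j(r_0+u)$. By \eqref{eq:diff},
\[
|\mathcal L^m\Phi(z)|\le Cw^{-m}e^{-(r_-+r_+)/2}\1_{\{r_-,\,r_+\le t_*-1\}} .
\]
All the points $z_i$ lie over $S$. So the $j$-th term is dominated by $Cw^{-m}$ times a product of $n$ operators of the kind in Lemma \ref{lem:small}(c). As $n\le q$, its norm is $O(R^{2q-m/2})=O(1/R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
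Let $\chi=\max\{0,1-d(\cdot,E')/(\theta R)\}$, so that $\|\psi\1_E\|^2\le\langle\chi\psi,\psi\rangle+1/R$. Consider
\[
F(x)=\big\langle(e^{ix\chi}U_\tau)^q\psi,\psi\big\rangle .
\]
Then $|F|\le1$ on $\R$, and $F'(0)=iq\langle\chi\psi,\psi\rangle$. Write $e^{ix\chi}=1+W$ and expand. This gives $F=\sum_{J\subseteq\{1,\dots,q\}}F_J$, where $F_\emptyset=1$ and
\[
F_{\{j_1<\dots<j_l\}}=\langle WU_{(j_2-j_1)\tau}W\cdots U_{(j_l-j_{l-1})\tau}W\psi,\psi\rangle .
\]

Call $J$ \emph{admissible} if no two of its elements have difference in $[p,q-p]$. For fixed real $x$ the function $W$ is slow. So Proposition \ref{prop:key} gives $F_J(x)=o(1)$ whenever $J$ is not admissible.

An admissible set has at most $p$ elements. Indeed, after subtracting its least element it lies in $[0,p)\cup(q-p,q)$, and it contains at most one of $u$ and $u+q-p$ for each $0\le u<p$. Hence the entire function $G=\sum_{J\text{ admissible}}F_J$ satisfies
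\[
|G(x)|\le4^qe^{p|\operatorname{Im}x|}.
\]
Also $G'(0)=F'(0)$, since only singletons contribute to the derivative at $0$.

Along any sequence of data with $R\to\infty$, a subsequence of the functions $G$ converges locally uniformly. The limit has exponential type at most $p$ and is bounded by $1$ on $\R$. By Bernstein's inequality \cite[Chapter 11]{Bo}, its derivative at $0$ has modulus at most $p$. Thus $q\langle\chi\psi,\psi\rangle\le p+o(1)$, which proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:unif}}
We may assume that $f=\psi\1_E$ has $\|f\|^2=\eps$, so that $\langle f,\psi\rangle=\eps$. Take $\beta$ as above, with also $\hat\beta\ge0$ on $\R$. Put $M=3(1+s)$, $n=\lceil5/\eps\rceil$ and $\tau=2R/n\ge\eps R/3\ge2$. Following \cite{GS,Th}, let
\begin{align*}
h(\xi)&=\hat\beta(\xi/M)\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)(1+\cos j\tau s)\cos j\tau\xi\\
&=\hat\beta(\xi/M)\Big(\tfrac12F_n(\tau\xi)+\tfrac14F_n(\tau\xi-\tau s)+\tfrac14F_n(\tau\xi+\tau s)-1\Big),
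\end{align*}
where $F_n$ is the Fej\'er kernel. Then $h\ge-1$ on the real and imaginary axes. Since $\hat\beta(s/M)\ge\frac{17}{18}$, we have $h(s)+1\ge\frac{17}{72}n\ge\frac7{6\eps}$. The kernel $k$ with transform $h$ thus satisfies $\langle T_kf,f\rangle\ge\eps/6$.

For $t\ge2$, formula \eqref{eq:inv} shows that the kernel of $\hat\beta(\xi/M)\cos t\xi$ is supported in $r\le t+1$ and is $O(M^{3/2}e^{-t/2})$. By \eqref{eq:CS} and \eqref{eq:count},
\[
\langle T_kf,f\rangle\le C\eps\Vol(E)M^{3/2}N_X(R)e^{-\tau/2}.
\]
The theorem follows because $M\le C\sqrt\lambda$. \qed

\section{Delocalisation of Untempered and Edge Eigenfunctions}

Again we may assume that $f=\psi\1_E$ has $\|f\|^2=\langle f,\psi\rangle=\eps$.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Take $k=\1_{[0,R]}$. By \eqref{eq:sph}, $\Sel k\ge-CRe^{R/2}$ on the real and imaginary axes, and $\Sel k(i\sigma)\ge ce^{(\frac12+\sigma)R}$. With \eqref{eq:CS} this gives
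\[
c\eps^2e^{(\frac12+\sigma)R}-C\eps Re^{R/2}\le\langle T_kf,f\rangle\le\eps N_X(R)\Vol(E).
\]
The hypothesis on $R$ absorbs the negative term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $N_X(R)\Vol(E)\le e^{aR}$ with $0<a\le\frac18$ fixed. Then Lemma \ref{lem:small} applies with $S=E$, $\alpha=2a$ and $\theta=a$. Let
\[
V(r)=2\pi\int_0^r\phi_0^2\sinh u\,du,
\]
so that $V(r)\asymp r^3$ for $r\ge1$. Put $\rho=R/(2\sqrt A)$ and $k=\phi_0\1_{[0,\rho]}$. By \eqref{eq:sph}, the eigenvalue of $T_k$ on $\psi$ is at least $V(\rho)/2$. Also $k*k\le k*\phi_0=V(\rho)\phi_0$, and $k*k$ is supported in $[0,R]$. Split $k*k$ at radius $4aR$ and apply parts (c) and (a) of the lemma to the two pieces:
\[
\tfrac14V(\rho)^2\eps^2\le\|T_kf\|^2=\langle T_{k*k}f,f\rangle\le CV(\rho)\big(V(4aR)+Re^{-aR}\big)\eps .
\]
Thus $\eps\le C(A)a^3+o(1)$. This is false for large $R$ if $a$ is a small multiple of $\eps^{1/3}$.
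\end{proof}

\section{Surfaces with Localised Eigenfunctions}

\subsection{Gluing polygons}
We use two collections of right-angled polygons, with sides coloured alternately red and blue.
\begin{enumerate}
\item[(A)] One regular $4n$-gon $P$. Its side length $\ell$ satisfies $\cosh(\ell/2)=\sqrt2\cos(\pi/4n)$, and its inradius is $\rho=\log n+O(1)$. Here we put $\delta=1$.
\item[(B)] $2n$ copies of a fixed hexagon with equal red sides. We choose it so that the group generated by reflections in the red sides has a prescribed critical exponent $\delta\in(\frac12,1)$. This is possible because the exponent varies continuously between $0$ and $1$ \cite{Mc}.
\end{enumerate}
Glue the red sides in pairs, orientably, by a uniformly random perfect matching. This gives a surface $X_0$ with blue geodesic boundary. Fix $0<\eta<\frac12$, and put $R=(1-\eta)\delta^{-1}\log n$ and $m=\lceil R^2\rceil$.

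In (A), form a closed surface $X$ from two copies of $X_0$. Glue each boundary point of the first copy to the point of the second that lies $m\ell$ further along the oriented boundary. In (B), form $X$ by attaching funnels to $X_0$, and let $N_X$ be the maximum over components.

\begin{prop}\label{prop:count}
In both models, $N_X(R-2)\le R^C$ with probability tending to one. The constant $C$ does not depend on $n$.
\end{prop}

\begin{proof}
In (B), projection to the convex core is equivariant and $1$-Lipschitz, so we need only consider points of $X_0$. The polygons lift to a tiling, of $\H$ in (A) and of the universal cover $\widetilde X_0$ in (B). This tiling does not depend on the matching. Let $\Lambda$ be its symmetry group.

The sides have bounded length and their midpoints are uniformly separated. This has four consequences:
\begin{itemize}
\item a ball of radius $r$ meets $O(e^r)$ sides;
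\item a geodesic arc of length at most $R$ crosses $O(R)$ sides;
\item two sides of a tile at distance $r$ are $O(e^r)$ steps apart along its perimeter;
\item the systole of $X$ is bounded below.
\end{itemize}
After a small perturbation of their endpoints, we assume that arcs avoid vertices and are transverse to sides.

\emph{Step 1: folding.} Given a path $\alpha$ in $X$, define a path $\hat\alpha$ in $X_0$ as follows. Identify both copies with $X_0$, and at each blue crossing insert the boundary slide of length $m\ell$ prescribed by the gluing. This induces a homomorphism $\pi_1(X)\to\pi_1(X_0)$. In (B) we simply have $\hat\alpha=\alpha$.

The red sides are the edges of a tree dual to the tiling of $\widetilde X_0$. The \emph{itinerary} of $\alpha$ is the sequence of red sides separating the endpoints of a lift of $\hat\alpha$. If $\alpha$ is a geodesic arc of length at most $R$, its itinerary has $O(R^3)$ terms. We claim the following for such an arc.
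\begin{enumerate}
\item[($*$)] Each side crossed by $\alpha$ lies in the itinerary, or is joined to a side of the itinerary by an arc of $\partial X_0$ of length at most $m\ell$.
\end{enumerate}
This is clear if there is no blue crossing. Otherwise the lift of $\hat\alpha$ has the form $\alpha_0\beta_1\alpha_1\cdots\beta_l\alpha_l$. In the tree, each $\alpha_i$ is a geodesic with $O(R)$ edges, and each slide $\beta_i$ is a geodesic with $m$ edges.

Consecutive slides lie on distinct boundary lines, because $\alpha_i$ is transverse to the boundary. They therefore share at most one edge, as two lines have at most one common perpendicular. Since $m/R\to\infty$, the tree geodesic from the middle of $\beta_i$ to the middle of $\beta_{i+1}$ starts along $\beta_i$ and ends along $\beta_{i+1}$. The analogous statement holds at the two ends of the path. These geodesics thus concatenate without backtracking, and they form the itinerary. It contains the middle of every slide, and every edge of $\alpha_i$ that is not on an adjacent slide. This proves ($*$).

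In particular, a non-trivial geodesic loop of length at most $R$ folds to a non-trivial loop.

\emph{Step 2: arcs between two points cross few sides.} Fix a $1$-net of $O(n)$ points in the polygons, all with trivial stabiliser in $\Lambda$. Take $z,z'$ in the net and lift $z$ to a base tile. A \emph{candidate} is a point of the orbit $\Lambda z'$ in $B(z,R)$ that is outside the base tile. It \emph{succeeds} if it projects to $z'$ in $X$.

In (B) there are $O(e^{\delta R})$ candidates \cite{Su}. In (A), sort the candidates by the last side crossed by the geodesic from $z$. There are $O(e^j)$ sides at distance about $j$ from $z$, and each accounts for $O(e^{R-j})$ candidates. So in both models there are $O(Rn^{1-\eta})$ candidates.

The itinerary of the arc to a candidate is non-empty, by ($*$). It amounts to a list of instructions that does not depend on the matching: leave through a specified red side, cross to its partner, move round the polygon by a specified \emph{non-zero} number of sides, cross again, and so on. Success requires the last partner to be one specified side.

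Suppose that $R^{O(1)}$ pairs have been revealed. Follow the itinerary of a candidate, revealing further pairs as they are needed. If the candidate succeeds and uses a new pair, consider the last new pair revealed. Either the revealed partner is the specified final side, or the next instruction leads from it to a side already revealed. Each new partner is uniform among at least $n$ sides, so this has probability at most $R^{O(1)}/n$.

Let $K=\lceil3/\eta\rceil$. Consider the event that, for some $z,z'$, there are $K$ successful candidates each using a pair not used by the earlier ones. Its probability is at most $n^2(R^{O(1)}n^{-\eta})^K$, which tends to $0$. Outside this event, the itineraries of all successful candidates for $z,z'$ use $O(KR^3)$ pairs in total. By ($*$), all geodesic arcs of length at most $R$ from $z$ to $z'$ then cross only sides in a set $\mathcal V(z,z')$ of size $R^{O(1)}$.

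\emph{Step 3: short loops commute.} Put $L=\frac1{10}\log n$. Fix a point $z_e$ near each side $e$ of each polygon. We claim that, with probability tending to one, any two loops at any $z_e$ of length at most $L$ commute.

In (A), let $\mathcal G$ be the graph formed by the cycle of the $4n$ sides together with the matching. A loop of length at most $L$ at $z_e$ comes from one of $O(Le^L)$ candidates. Its folded path is represented by a walk in $\mathcal G$ starting at $e$, with instructions independent of the matching. Two such walks have total length at most $M=R^{O(1)}e^L$.

Follow both walks. Call a newly revealed matching edge a \emph{return} if it lands within $M$ steps along the cycle of a vertex already visited. The cycle edges traversed form arcs of length at most $M$. The starting vertex and the landing points of the non-returns all lie in different arcs. Contracting the arcs shows that the fundamental group of the traversed subgraph has rank at most the number of returns. In (B) the same holds in the dual trivalent graph, a return being an edge that lands in a hexagon already visited.

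Two returns occur with probability $O((M^3/n)^2)$. Summing over $e$ and over pairs of candidates gives $R^{O(1)}e^{8L}/n\to0$. So we may assume that the rank is always at most one, and then the folded loops commute. The commutator of the original loops has length at most $4L\le R$, so it is trivial by Step 1.

The loops at $z_e$ of length at most $L$ thus lie in a cyclic group, and there are $O(R)$ of them. Hence any two points $z_e,z_{e'}$ are joined by $O(R)$ homotopy classes of paths of length at most $L/2$.

\emph{Step 4: conclusion.} Take an arc of length at most $R$ between net points $z,z'$. Divide it into $O(1)$ intervals of length at most $L/3$. In each interval mark the first and last side crossing, if there are any. The marks cut the arc into $O(1)$ pieces. Each piece either stays in one tile or has length at most $L/3$ with both ends on sides.

By Step 2 there are $|\mathcal V(z,z')|^{O(1)}$ choices for the marked sides. Given these, Step 3 leaves $O(R)$ homotopy classes for each piece. So there are $R^{O(1)}$ arcs. Passing from net points to arbitrary points costs $2$ in length.
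\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(1) and (2)}
Take a surface from model (A) satisfying Proposition \ref{prop:count}. The quotient $\triangle=\Lambda\backslash\H$ is a triangle with angles $\pi/4n$, $\pi/2$ and $\pi/4$. Its Neumann eigenfunctions extend by reflection to $\Lambda$-invariant eigenfunctions on $\H$, and so descend to $X$. We normalise them in $L^2(\triangle)$ and write $r$ for the distance from the centre of $P$. We restrict attention to eigenvalues in a fixed bounded range. Fix a large $D$. We need two observations.

First, a unit ball centred in $\{r\ge\rho-D\}$ meets boundedly many copies of $\triangle$, in terms of $D$. By the Sobolev inequality, every $u$ in the span of our eigenfunctions satisfies $|u|^2\le C_D\|u\|^2$ in this region. Since $\triangle$ has area less than $\pi$, it follows that
\begin{equation}\label{eq:thick}
\text{the sum of their masses in }\{r\ge\rho-D\}\text{ is at most }\pi C_D .
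\end{equation}

Second, in $\{r\le\rho-D\}$ the circular arcs in $\triangle$ have length $O(e^{-D})$. By the Poincar\'e inequality on these arcs, the non-radial part of an eigenfunction has mass $O(e^{-2D})$ there. The radial part is a multiple of $\phi_s$.

We find eigenvalues using disjointly supported radial test functions and the identity
\[
\Delta\big((\sinh r)^{-1/2}v\big)=(\sinh r)^{-1/2}\Big(-v''+\Big(\frac14-\frac1{4\sinh^2r}\Big)v\Big).
\]

For (1), we may assume that $\eta<\lambda_*-\frac14$. Take $v=\cos(r\sqrt{\lambda_*-1/4})$ times bump functions on intervals of large fixed length. This yields at least $c\rho$ eigenvalues within $\eta$ of $\lambda_*$. By \eqref{eq:thick}, one of the corresponding eigenfunctions has mass $o(1)$ in $\{r\ge\rho-D\}$. We have $\int_0^r\phi_s^2\sinh u\,du=c(s)r+O(1)$, uniformly for $s$ in compact subsets of $(0,\infty)$. So for fixed $a\in(\eps,1)$, its mass in $\{r\le a\rho\}$ is at least
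\[
a\,(1-O(e^{-2D}))-o(1).
\]
This exceeds $\eps$ when $D$ and $n$ are large. The corresponding set $E\subset X$ consists of two discs and has volume $O(n^a)$. Take $a$ close to $\eps$, take the parameter $\eta$ of Proposition \ref{prop:count} small, and rename $R-2$ as $R$.

For (2), fix a universal $D$ for which the non-radial mass is at most $\frac14$. Use $\lceil4\pi C_D\rceil$ bump functions $v$ on disjoint intervals in $[\rho/2,3\rho/4]$, each of length comparable to $\rho$. They yield that many eigenvalues within $A\rho^{-2}$ of $\frac14$, with $A$ universal. By \eqref{eq:thick}, one of the eigenfunctions has radial part of mass at least $\frac12$ in $\{r\le\rho-D\}$. By \eqref{eq:sph}, its mass in $\{r\le a\rho\}$ is at least $cV(a\rho)/V(\rho)\ge c'a^3$ for fixed $a\le A^{-1/2}$. Take $a=(\eps/c')^{1/3}$ if $\eps$ is small enough for this, and take $E=X$ otherwise. Since $R\le\rho\le3R$, the claim follows. \qed

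\subsection{Proof of Theorem \ref{thm:sharp}(3)}
Let $Y$ be a component of a surface from model (B) satisfying Proposition \ref{prop:count}, with $\delta=\frac12+\sigma$. The bottom of its spectrum is the simple isolated eigenvalue $\delta(1-\delta)=\lambda_*$ \cite{Pa}. The normalised ground state $u$ is lifted from $\Lambda\backslash\H$. Hence a neighbourhood $E$ of the convex core, of radius independent of $n$, carries mass greater than $\eps$. It satisfies $\Vol(E)=O(n)=O(e^{\delta R/(1-\eta)})$. We now fix $Y$ and $R$, and close up the funnels. Below, $o(1)$ refers to a parameter $D\to\infty$.

There are closed surfaces $Z$ of arbitrarily large genus with injectivity radius at least $10D$ and $\lambda_1(Z)\ge\frac14-\frac1D$. Indeed, for Weil--Petersson random surfaces of large genus, the second property has probability tending to one \cite{AM,HMT}, and the first has probability bounded below \cite{MP}.

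The $i$-th funnel of $Y$ has metric $dr^2+\ell_i^2\cosh^2r\,d\theta^2$, with $\theta\in\R/\mathbb Z$. For each $i$ choose a point of $Z$, these points being at least $10D$ apart. Write the metric near it as $dr^2+4\pi^2\sinh^2(r+r_i)\,d\theta^2$, where $2\pi e^{r_i}=\ell_i$. The ratio of the two warping functions tends to $1$, with all derivatives, as $r\to\infty$.

Remove the discs $\{r<D\}$ from $Z$, insert the part $\{r\le D\}$ of $Y$, and interpolate on $D\le r\le D+1$. The result has curvature $-1+o(1)$. By the maximum principle, the hyperbolic metric in its conformal class differs from it by a factor $1+o(1)$. Call the resulting hyperbolic surface $X$. It is covered by two regions, $\{r\le3D\}$ (which includes the core of $Y$) and $\{r\ge D/3\}$ (which includes the rest of $Z$). These are $(1+o(1))$-bi-Lipschitz to the corresponding parts of $Y$ and $Z$.

Paths of length at most $R-3$ from a point with $r\le D$ stay in the first region, which is homotopy equivalent to $Y$. Those from any other point stay in an embedded disc of $Z$ inside the second region. Hence $N_X(R-3)\le N_Y(R-2)\le R^C$.

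Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $r\le D$, $\chi_2=1$ for $r\ge2D$, and gradients $O(1/D)$. The map $v\mapsto(\chi_1v,\chi_2v)$, from functions on $X$ to functions on $Y\sqcup Z$, changes bounded Rayleigh quotients by $o(1)$. The spectrum of $Y\sqcup Z$ begins with the simple eigenvalues $0$ and $\lambda_*$, followed by a gap $\gamma>0$ that can be taken independent of $D$. By the min-max principle,
\[
\lambda_1(X)\ge\lambda_*-o(1),\qquad\lambda_2(X)\ge\lambda_*+\gamma-o(1).
\]

On $X$, the function $\chi_1u$ has norm $1+o(1)$ and energy $\lambda_*+o(1)$. Its component along the constants is $o(1)$ if the genus of $Z$ is large enough in terms of $D$. It follows that $\lambda_1(X)\to\lambda_*$, and that $\chi_1u$ is within $o(1)$ of a normalised first eigenfunction $\psi$. So $\|\psi\1_E\|^2\ge\eps$ for large $D$. It remains to take the parameter $\eta$ of Proposition \ref{prop:count} small and to rename $R-3$ as $R$. \qed

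\begin{thebibliography}{99}
\bibitem{AGS} N. Alon, S. Ganguly and N. Srivastava, High-girth near-Ramanujan graphs with localized eigenvectors, arXiv:1908.03694.
\bibitem{AM} N. Anantharaman and L. Monk, Friedman--Ramanujan functions in random hyperbolic geometry and application to spectral gaps II, preprint (2025).
\bibitem{Ba} G. Baumslag, On generalised free products, Math. Z. 78 (1962).
\bibitem{Be} N. Bergeron, \emph{The Spectrum of Hyperbolic Surfaces}, Springer, 2016.
\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{BS} A. Broder and E. Shamir, On the second eigenvalue of random regular graphs, FOCS 1987.
\bibitem{BL} S. Brooks and E. Lindenstrauss, Non-localization of eigenfunctions on large regular graphs, Israel J. Math. 193 (2013).
\bibitem{BBD} P. Buser, M. Burger and J. Dodziuk, Riemann surfaces of large genus and large $\lambda_1$, Lecture Notes in Math. 1339 (1988).
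\bibitem{BuS} P. Buser and P. Sarnak, On the period matrix of a Riemann surface of large genus, Invent. Math. 117 (1994).
\bibitem{GS} S. Ganguly and N. Srivastava, On non-localization of eigenvectors of high girth graphs, arXiv:1803.08038.
\bibitem{GLST} C. Gilmore, E. Le Masson, T. Sahlsten and J. Thomas, Short geodesic loops and $L^p$ norms of eigenfunctions on large genus random surfaces, Geom. Funct. Anal. 31 (2021).
\bibitem{HMT} W. Hide, D. Macera and J. Thomas, Spectral gap with polynomial rate for Weil--Petersson random surfaces, arXiv:2508.14874.
\bibitem{KT} E. Kim and Z. Tao, Polynomial bounds for eigenfunctions and eigenvalues on random covers of hyperbolic surfaces, arXiv:2603.01127.
\bibitem{LS} E. Le Masson and T. Sahlsten, Quantum ergodicity and Benjamini--Schramm convergence of hyperbolic surfaces, Duke Math. J. 166 (2017).
\bibitem{LM} L. Louder and M. Magee, Strongly convergent unitary representations of limit groups, J. Funct. Anal. 288 (2025).
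\bibitem{Mc} C. McMullen, Hausdorff dimension and conformal dynamics III: computation of dimension, Amer. J. Math. 120 (1998).
\bibitem{MP} M. Mirzakhani and B. Petri, Lengths of closed geodesics on random surfaces of large genus, Comment. Math. Helv. 94 (2019).
\bibitem{MT} L. Monk and J. Thomas, The tangle-free hypothesis on random hyperbolic surfaces, Int. Math. Res. Not. (2022).
\bibitem{Pa} S. J. Patterson, The limit set of a Fuchsian group, Acta Math. 136 (1976).
\bibitem{Su} D. Sullivan, The density at infinity of a discrete group of hyperbolic motions, Publ. Math. IH\'ES 50 (1979).
\bibitem{Th} J. Thomas, Delocalisation of eigenfunctions on large genus random surfaces, arXiv:2002.01403.
\end{thebibliography}

\end{document}
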